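\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\two}{\mathbf{2}_\tau}
\newcommand{\arr}[1]{\xrightarrow{#1}}

\begin{document}

\title{Update, choice operations and composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Stokes axiomatised partial functions under override and update by finitely many equations, leaving open both update alone and the addition of composition. We show that update alone is axiomatised by four independent equations in four variables, and that three variables do not suffice. More generally, update together with any finite set of term operations of override and minus gives a finitely based variety, and every such signature remains finitely axiomatisable when composition is added.
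\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal P(X,Y)$ be the set of partial functions from $X$ to $Y$. The \emph{override} $f\sqcup g$ of two such functions has domain $\dom(f)\cup\dom(g)$, and agrees with $f$ where $f$ is defined and with $g$ elsewhere. The \emph{update} of $f$ by $g$ is given by
\[
f[g](p)=\begin{cases} g(p)&\text{if }p\in\dom(f)\cap\dom(g),\\
f(p)&\text{if }p\in\dom(f)\setminus\dom(g),\\
\text{undefined}&\text{otherwise.}\end{cases}
\]
In signatures we write $\diamond$ for update and $\cdot$ for composition. For a signature $\tau$, let $\Rep(\tau)$ be the class of \emph{representable} algebras: those isomorphic to a set of partial functions closed under the operations in $\tau$.

Berendsen, Jansen, Schmaltz and Vaandrager \cite{BJSV} asked for axioms for override and update, and the question was taken up by Cvetko-Vah, Leech and Spinks \cite{CLS}. Jackson and Stokes \cite[Theorem 5.1]{JS} answered it by showing that $\Rep(\sqcup,\diamond)$ is a finitely based variety. Their proof starts from an infinite axiomatisation of override, supplied by the work of Margolis, Saliola and Steinberg \cite{MSS}. In \cite[\S7]{JS} they leave open the axiomatisation of update alone, and propose adding composition.

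Later work has used other operations as the starting point. Jackson and Stokes \cite{JS2} finitely axiomatise many signatures, with and without composition, but domain restriction is expressible in all of them. They note that their method does not reach restriction and update alone. Stokes \cite{Sto} treats override with intersection, and restricted union. Lemay and Nester \cite{LN} study override and update in restriction categories, where again restriction is available.

We show that update by itself is enough to force finite axiomatisability. The relevant laws are
\begin{align}
x[x]&=x,\label{U1}\\
x[y][x]&=x,\label{U2}\\
x[y][z]&=x[z][y[z]],\label{U3}\\
w[x[y[w[z]]]]&=w[x[y[w][z]]].\label{U4}
\end{align}
Their validity is known: \eqref{U3} and \eqref{U4} both appear in \cite[\S5]{JS}. Our results are the following, where the \emph{choice operations} are the term operations of override and minus.
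\begin{itemize}
\item Laws \eqref{U1}--\eqref{U4} axiomatise $\Rep(\diamond)$. They are independent, and the number of variables is least possible (Theorem \ref{thm:update}).
\item For every finite set $\tau$ of choice operations containing update, $\Rep(\tau)$ is a finitely based variety (Theorem \ref{thm:choice}). The case $\tau=\{\sqcup,\diamond\}$ is the main result of \cite{JS}.
\item For every such $\tau$, the class $\Rep(\tau,\cdot)$ is a finitely axiomatisable quasivariety (Theorem \ref{thm:comp}). In particular this holds for $\Rep(\diamond,\cdot)$ and $\Rep(\sqcup,\diamond,\cdot)$.
\end{itemize}

The starting observation is that, when $a$ and $b$ have the same domain, the term $a[z[b]]$ means ``if $z$ is defined then $b$ else $a$''. We show that \eqref{U1}--\eqref{U4} make these terms into commuting decomposition operations. Such operations are a classical tool; see \cite[\S4.4]{MMT} and Bergman's study of Boolean actions on sets \cite{Ber}. They account for every point at which two functions take different values. At the remaining points only domains are visible, and we deal with these using Post's classification of two-element algebras. Section \ref{sec:sharp} shows that the third result cannot be strengthened to give equations, and that it fails if update is omitted or if operations are allowed to compare values.

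\section{Preliminaries: choice operations and points}\label{sec:prelim}

From now on ``function'' means partial function. Let $n\geq1$, and let $\gamma$ be a partial map that picks an element $\gamma(I)\in I$ from some of the nonempty sets $I\subseteq\{1,\dots,n\}$. The associated \emph{choice operation} is
\[
\omega(f_1,\dots,f_n)(p)=f_{\gamma(I)}(p),\qquad\text{where }I=\{i\mid p\in\dom(f_i)\},
\]
undefined when $\gamma(I)$ is undefined. Examples are override, update, \emph{restriction} of $f$ to $\dom(g)$, and \emph{minus}, the restriction of $f$ to the complement of $\dom(g)$. By \cite[Proposition 14]{BJSV}, this definition agrees with the one in the introduction.

Let $\tau$ be a finite set of choice operations. The functions from a one-element set to $Y$ form a $\tau$-algebra $Y_\bot=Y\cup\{\bot\}$, where $\bot$ is the empty function. When $|Y|=1$ we call this algebra $\two$ and write its elements as $0=\bot$ and $1$. Collapsing $Y$ to $1$ is a homomorphism $Y_\bot\to\two$, so $\two$ describes the effect of the operations on domains.

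A \emph{point} of a $\tau$-algebra $A$ is a homomorphism from $A$ to some $Y_\bot$, taken up to renaming of its values in $Y$. It is \emph{branching} if it takes at least two values in $Y$.

\begin{lem}\label{lem:points}
\begin{enumerate}
\item A $\tau$-algebra is representable if and only if its points separate its elements.
\item If $\alpha\neq\beta$ in $Y$, then each $\xi\in Y_\bot$ is determined by the pair $(\alpha[\xi],\beta[\xi])$.
\end{enumerate}
\end{lem}
\begin{proof}
In an algebra of functions, evaluation at any $p\in X$ is a point. Conversely, if points separate elements, represent $x$ by the function $\varphi\mapsto\varphi(x)$ on the set of points, reading $\bot$ as undefined. For (2), the pair is $(\alpha,\beta)$ if $\xi=\bot$ and $(\xi,\xi)$ otherwise.
\end{proof}

We need some classical facts about two-element algebras.

\begin{pro}\label{pro:post}
\begin{enumerate}
\item The equations of $\two$ have a finite basis.
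\item Either $\two$ generates a congruence distributive variety, or its clone is generated by one of the sets
\[
\{\vee\},\qquad\{\wedge\},\qquad\{x+y+z\bmod 2\},\qquad\varnothing,
\]
possibly together with the unary constant operation $0$.
\item Homomorphisms into $\two$ separate the elements of every algebra in the variety generated by $\two$.
\end{enumerate}
\end{pro}
\begin{proof}
Part (1) is Lyndon's theorem \cite{Lyn}. All operations of $\two$ preserve $0$. By Post's classification \cite{Post}, a clone of $0$-preserving Boolean operations other than the eight listed contains the majority operation, $x\wedge(y\vee z)$ or $x\vee(y\wedge z)$. Each of these yields congruence distributivity, giving (2). In the distributive case, (3) follows from J\'onsson's Lemma \cite{Jon}. In the other cases it is the familiar statement for semilattices, affine spaces over $\mathbb F_2$ and sets, with or without $0$.
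\end{proof}

\section{Starting from update}

\begin{thm}\label{thm:update}
The laws \eqref{U1}--\eqref{U4} are a sound, complete and independent axiomatisation of $\Rep(\diamond)$. No set of universal sentences, each with at most three quantifiers, axiomatises this class.
\end{thm}

Soundness is checked pointwise. For \eqref{U3}, distinguish whether or not $z$ is defined. For \eqref{U4}, note that $y[w[z]]$ and $y[w][z]$ agree wherever $w$ is defined.

In the next three lemmas $A$ is any model of \eqref{U1}--\eqref{U4}. Write
\[
x\sim y\quad\text{for the equation}\quad x[y]=y.
\]
For functions this says that $\dom(x)=\dom(y)$.

\begin{lem}\label{lem:basic}
The following hold in $A$.
\begin{enumerate}
\item[(a)] $x[y[x]]=x$ and $x[y][y]=x[y]$.
\item[(b)] If $y\sim z$ then $x[y][z]=x[z]$.
\item[(c)] The relation $\sim$ is an equivalence, and $x\sim x[y]$.
\item[(d)] $x[y[x[z]]]=x[y[x][z]]$.
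\item[(e)] If $a\sim b$ and $y\sim z$ then $a[y[b]]=a[z[b]]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{U2}, \eqref{U3} and \eqref{U1}, $x=x[y][x]=x[x][y[x]]=x[y[x]]$. So $u=x[y]$ satisfies $y[u]=y$, and hence $u[y]=u[y[u]]=u$.

(b) We have $x[y][z]=x[z][y[z]]=x[z][z]=x[z]$.

(c) Reflexivity is \eqref{U1}. If $x[y]=y$ then $y[x]=x[y][x]=x$. If $x\sim y\sim z$ then $x[z]=x[y][z]=y[z]=z$ by (b). Law \eqref{U2} says that $x[y]\sim x$.

(d) Put $w=x$ in \eqref{U4} and use $x[x[u]]=x[u]$, which holds by (c).

(e) An instance of \eqref{U4} is
\[
b[a[y[b[z[b]]]]]=b[a[y[b][z[b]]]].
\]
Here $b[z[b]]=b$ by (a), and $y[b][z[b]]=z[b]$ because $y[b]\sim z[b]$. Thus $b[a[y[b]]]=b[a[z[b]]]$. Finally, $b[a[u]]=a[u]$ for every $u$, because $b\sim a\sim a[u]$.
\end{proof}

For each $z\in A$, define a binary operation on each $\sim$-class by
\[
d_z(a,b)=a[z[b]].
\]
By Lemma \ref{lem:basic}(a,e), it is idempotent and depends only on the class of $z$.

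\begin{lem}\label{lem:d}
Let $a\sim b$ and $c=d_z(a,b)$.
\begin{enumerate}
\item[(a)] $c[z]=a[z]$ and $z[c]=z[b]$.
\item[(b)] If $a[z]=b[z]$ and $z[a]=z[b]$ then $a=b$.
\item[(c)] $c[y]=d_z(a[y],b[y])$ and $y[c]=d_z(y[a],y[b])$ for all $y\in A$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Lemma \ref{lem:basic}(b) gives $a[z[b]][z]=a[z]$. Lemma \ref{lem:basic}(d) and $a[z]\sim b$ give $z[a[z[b]]]=z[a[z][b]]=z[b]$.

(b) By Lemma \ref{lem:basic}(a,b) we have $a=a[z[a]]=a[z][z[a]]$, and similarly for $b$.

(c) Two applications of \eqref{U3} give $c[y]=d_{z[y]}(a[y],b[y])$, and $d_{z[y]}=d_z$. For the second equality, replace $z$ by $z[y]$. This does not change $d_z$, and by Lemma \ref{lem:basic}(a) we now have $y[z]=y$ and $z[y]=z$. By \eqref{U3} and part (a),
\[
y[c][z]=y[z][c[z]]=y[z][a[z]]=y[a][z].
\]
Using this, \eqref{U3} and Lemma \ref{lem:basic}(b), we obtain
\[
y[c]=y[z][c]=y[c][z[c]]=y[c][z][z[c]]=y[a][z][z[b]]=y[a][z[b]].
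\]
Since $z[b]=z[y][b]=z[b][y[b]]$, the last term equals $d_{z[b]}(y[a],y[b])$, and $d_{z[b]}=d_z$.
\end{proof}

The next lemma constructs points. The set $H$ is needed only for composition, and may be taken empty until Section \ref{sec:comp}.

\begin{lem}\label{lem:sep}
Let $a\neq b$ lie in a $\sim$-class $C$. Let $H$ be a set of maps $h:C\to C$ satisfying $h(d_z(u,v))=d_z(h(u),h(v))$ for all $z\in A$ and $u,v\in C$. Then there is a homomorphism $\varphi:A\to Y_\bot$ for update such that $\varphi(C)\subseteq Y$, $\varphi(a)\neq\varphi(b)$, and the kernel of $\varphi$ on $C$ is preserved by every $h\in H$.
\end{lem}
\begin{proof}
For all $y,z\in A$, the following identities hold on $C$:
\begin{align}
d_y(d_y(u,v),d_y(u',v'))&=d_y(u,v'),\label{rect}\\
d_y(d_z(u,v),d_z(u',v'))&=d_z(d_y(u,u'),d_y(v,v')).\label{comm}
\end{align}
Indeed, by Lemma \ref{lem:d}(a,c), the map $c\mapsto(c[y],y[c])$ sends both sides of \eqref{rect} to $(u[y],y[v'])$, and both sides of \eqref{comm} to $(d_z(u[y],v[y]),d_z(y[u'],y[v']))$. This map is injective by Lemma \ref{lem:d}(b).

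Regard $C$ as an algebra whose operations are all the $d_z$ and all $h\in H$. Choose a congruence $\theta$ that is maximal subject to $(a,b)\notin\theta$, and let $Y=C/\theta$. We claim that each $d_y$ is a projection on $Y$. By \eqref{rect} and idempotence it is a rectangular band operation, so
\[
\rho_1=\{(u,v)\mid d_y(u,v)=u\}\quad\text{and}\quad\rho_2=\{(u,v)\mid d_y(u,v)=v\}
\]
are equivalences on $Y$. They are congruences, since $d_y$ commutes with every operation. They cannot both identify $a/\theta$ and $b/\theta$, so one of them is trivial by maximality of $\theta$. As $u\mathrel{\rho_2}d_y(u,v)\mathrel{\rho_1}v$, the claim follows.

Put $\varphi(z)=\bot$ if $d_z$ is the first projection on $Y$, and $\varphi(z)=a[z]/\theta$ otherwise. For $c\in C$ we have $c[z]=d_z(c,a[z])$ by Lemma \ref{lem:basic}(a). Hence in $Y_\bot$,
\begin{equation}\label{act}
c[z]/\theta=(c/\theta)[\varphi(z)].
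\end{equation}
We check that $\varphi(y[z])=\varphi(y)[\varphi(z)]$. Since $d_{y[z]}=d_y$, both sides are $\bot$ if $\varphi(y)=\bot$. Otherwise $d_y$ is the second projection on $Y$. Lemma \ref{lem:basic}(d) gives $d_y(a,a[y[z]])=d_y(a,a[y][z])$, and so by \eqref{act},
\[
\varphi(y[z])=a[y[z]]/\theta=a[y][z]/\theta=\varphi(y)[\varphi(z)].
\]
Lastly, if $c\in C$ then $d_c$ is the second projection on $C$, so $\varphi(c)=a[c]/\theta=c/\theta$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:update}]
Let $a\neq b$ in a model of \eqref{U1}--\eqref{U4}. If $a\sim b$, Lemma \ref{lem:sep} gives a point separating them. If not, the indicator function of the class of $a$ is such a point, because $x[y]\sim x$ and update is the first projection on $\{0,1\}$. Completeness follows from Lemma \ref{lem:points}.

Next, define update on $\mathbb Z_8$ as follows. If $x-y$ is even then $x[y]=y$. Otherwise $x[y]$ is whichever of $y-1,y+1$ is congruent to $x$ modulo $4$. At $(w,x,y,z)=(2,0,1,3)$ the two sides of \eqref{U4} are $0$ and $4$, so this algebra is not representable. Any three elements miss some residue class modulo $4$, and since translations are automorphisms we may take it to be the class of $2$. The other six elements are $4e+j$ with $e\in\{0,1\}$ and $j\in\{-1,0,1\}$. They form a subalgebra, which is represented on $\{p,q\}$ by letting $4e+j$ send $p$ to $e$, send $q$ to $j$ if $j\neq0$, and be undefined at $q$ if $j=0$. So every $3$-generated subalgebra is representable. This proves the last assertion of the theorem, and the independence of \eqref{U4}.

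For the independence of \eqref{U1}, take $\mathbb Z_2$ with $x[y]=x+1$. For \eqref{U2}, take $\mathbb Z_4$ with $x[y]=2y-x$; here \eqref{U4} holds because $w[x[u]]$ does not depend on $u$. For \eqref{U3}, take $\{0,1,e\}$ with $e[z]=e$ for all $z$, and with $x[y]=y$ and $x[e]=1-x$ for $x,y\in\{0,1\}$. Then $0[e][0]\neq0[0][e[0]]$. Law \eqref{U4} is immediate when one of $w,x,y$ is $e$, and otherwise $y[w[z]]=w[z]=y[w][z]$. The remaining checks are direct.
\end{proof}

\section{Update with other choice operations}

\begin{thm}\label{thm:choice}
If $\tau$ is a finite set of choice operations containing update, then $\Rep(\tau)$ is a finitely based variety.
\end{thm}

We first describe the axioms. For an $n$-ary $\omega\in\tau$, there is an update term $t_\omega$ that equals $x_0[\omega(x_1,\dots,x_n)]$ on functions. This is an instance of \cite[Theorem 6.1]{JS}. Explicitly, let $\omega$ be given by $\gamma$. For $I\subseteq\{1,\dots,n\}$ let $t_{n,I}$ be $x_0[x_{\gamma(I)}]$, or $x_0$ if $\gamma(I)$ is undefined. For $k=n,\dots,1$ and $I\subseteq\{1,\dots,k-1\}$ let $t_{k-1,I}=d_{x_k}(t_{k,I},t_{k,I\cup\{k\}})$. Then $t_\omega=t_{0,\varnothing}$ tests the domains of $x_1,\dots,x_n$ in turn and returns the required value.

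Let $\Sigma_\tau$ consist of \eqref{U1}--\eqref{U4} and the equations
\begin{align}
x_0[\omega(x_1,\dots,x_n)]&=t_\omega&&(\omega\in\tau),\label{B1}\\
\omega(x_1[y_1],\dots,x_n[y_n])&\sim\omega(x_1,\dots,x_n)&&(\omega\in\tau),\label{B2}\\
s&\sim t&&(s=t\text{ in a finite basis for }\two).\label{B3}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:choice}]
These equations are sound, the last two because they only compare domains. Let $A$ be a model of $\Sigma_\tau$.

Suppose that $\varphi:A\to Y_\bot$ preserves update and takes two values in $Y$. Since \eqref{B1} holds in both $A$ and $Y_\bot$, we have
\[
\varphi(c)[\varphi(\omega(x_1,\dots,x_n))]=\varphi(c)[\omega(\varphi(x_1),\dots,\varphi(x_n))]
\]
for all $c\in A$. By Lemma \ref{lem:points}(2), $\varphi$ preserves $\omega$. So the maps in Lemma \ref{lem:sep} are branching points of $A$, and they separate distinct $\sim$-related elements.

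By \eqref{B2}, $\sim$ is a congruence, and by \eqref{B3}, $A/{\sim}$ lies in the variety generated by $\two$. Proposition \ref{pro:post}(3) supplies points separating all other pairs.
\end{proof}

The same argument recovers the particular axioms of Jackson and Stokes. The laws below are among those of \cite[Theorem 5.1]{JS}; compare the computer-assisted reductions in \cite[Remark 5.2]{JS}.

\begin{cor}
$\Rep(\sqcup,\diamond)$ is axiomatised by associativity and idempotence of $\sqcup$, law \eqref{U4}, and
\[
x[x\sqcup y]=x,\qquad x\sqcup y=y[x]\sqcup x,\qquad x[y][z]=x[z\sqcup y].
\]
\end{cor}
\begin{proof}
The laws are sound. They immediately give \eqref{U1} and \eqref{U2}, and \eqref{U3} follows from $x[z\sqcup y]=x[y[z]\sqcup z]$. The third displayed law serves as \eqref{B1}. The second gives $x\sqcup y\sqcup x=x\sqcup y$, so the relation $L$ defined by $x\sqcup y=x$ and $y\sqcup x=y$ is a $\sqcup$-congruence with semilattice quotient. It remains to see that $L$ equals $\sim$. If $x\sim y$ then $x\sqcup y=y[x]\sqcup x=x$, so $x\mathrel Ly$ by symmetry. If $x\mathrel Ly$ then $x[y]\mathrel Lx\mathrel Ly$, and so $x[y]=x[y]\sqcup y=y\sqcup x=y$.
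\end{proof}

\section{Adding composition}\label{sec:comp}

We now work in $\mathcal P(X,X)$ and write $xy$ for ``$x$ followed by $y$''. Expressions are evaluated from left to right, so that $(us)[v]t$ means $((us)[v])t$.

\begin{thm}\label{thm:comp}
If $\tau$ is a finite set of choice operations containing update, then $\Rep(\tau,\cdot)$ is axiomatised by finitely many quasi-equations.
\end{thm}

The proof occupies this section. Let $\Gamma_\tau$ consist of $\Sigma_\tau$ and the laws
\begin{gather}
(xy)z=x(yz),\qquad s\,\omega(x_1,\dots,x_n)=\omega(sx_1,\dots,sx_n)\quad(\omega\in\tau),\label{C1}\\
c[xs]=d_x(c,c[c[x]s]),\label{C2}\\
c[d_z(u,v)s]=d_z(c[us],c[vs])\quad\text{for }u\sim v,\label{C3}\\
(us)[u]s=us,\label{C4}\\
(us)[v]t\sim(vt)[u]s\quad\text{for }u\sim v.\label{C5}
\end{gather}
If some $\tau$-term $o(x)$ is constantly $0$ on $\two$, we fix one and also include $o(x)s=o(x)$. All of these are equations, since the condition $u\sim v$ can be removed by writing $u[y]$ for $v$. They are sound. For \eqref{C2} and \eqref{C3}, evaluate at an element of $\dom(c)$ and distinguish whether $x$, respectively $z$, is defined. For \eqref{C4} and \eqref{C5}, note that $(us)[v]t$ is the restriction of $vt$ to $\dom(us)$ when $u\sim v$.

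We will add finitely many laws to $\Gamma_\tau$, according to the cases in Proposition \ref{pro:post}(2). In the two principal signatures a single proper quasi-equation suffices:
\begin{itemize}
\item $\Rep(\sqcup,\diamond,\cdot)$ is axiomatised by $\Gamma_{\{\sqcup,\diamond\}}$, \eqref{dec} and \eqref{J}, with $\sqcup$ for $\vee$;
\item $\Rep(\diamond,\cdot)$ is axiomatised by $\Gamma_{\{\diamond\}}$ and \eqref{K}.
\end{itemize}

\subsection{Stable points}

Let $A$ be a model of $\Gamma_\tau$. Call a point $\varphi$ of its $\tau$-reduct \emph{stable} if, for all $x,y,s\in A$,
\[
\varphi(x)=\bot\implies\varphi(xs)=\bot,\qquad\varphi(x)=\varphi(y)\implies\varphi(xs)=\varphi(ys).
\]
In an algebra of functions, evaluation at any $p\in X$ is stable. The next lemma is a version of Schein's method of determinative pairs; see \cite{Sch}.

\begin{lem}\label{lem:stable}
If stable points separate the elements of $A$, then $A\in\Rep(\tau,\cdot)$.
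\end{lem}
\begin{proof}
Given a stable point $\varphi$, let $X_\varphi$ consist of $\varphi(A)\setminus\{\bot\}$ and a new element $p$. Let $s\in A$ act on $X_\varphi$ by $p\mapsto\varphi(s)$ and $\varphi(x)\mapsto\varphi(xs)$, reading $\bot$ as undefined. Stability makes the action well defined. Stability and associativity show that it preserves composition. It preserves $\tau$ because $s\mapsto\varphi(s)$ and, by \eqref{C1}, each $s\mapsto\varphi(xs)$ are $\tau$-homomorphisms. The action on the disjoint union of the sets $X_\varphi$ is faithful.
\end{proof}

Let $\Phi$ be the set of stable branching points of $A$. Two elements \emph{agree on $\Phi$} if no member of $\Phi$ separates them.

\begin{lem}\label{lem:agree}
If $a\sim b$, and $a$ and $b$ agree on $\Phi$, then $a=b$.
\end{lem}
\begin{proof}
Suppose that $a\neq b$ lie in a class $C$. By \eqref{C3} we may apply Lemma \ref{lem:sep} with $H$ consisting of the maps $u\mapsto c[us]$, for $c\in C$ and $s\in A$. By the proof of Theorem \ref{thm:choice}, the resulting map $\varphi$ is a branching point. It separates $a$ and $b$, so it suffices to show that it is stable. For $c\in C$, law \eqref{C2} gives
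\[
\varphi(c)[\varphi(xs)]=\begin{cases}\varphi(c)&\text{if }\varphi(x)=\bot,\\ \varphi(c[c[x]s])&\text{otherwise.}\end{cases}
\]
By the choice of $H$, the value $\varphi(c[c[x]s])$ depends on $x$ only through $\varphi(c[x])$, and hence only through $\varphi(x)$. Taking $c=a$ and $c=b$, both stability conditions follow from Lemma \ref{lem:points}(2).
\end{proof}

Put $\delta(x)=\{\varphi\in\Phi\mid\varphi(x)\neq\bot\}$, and let $D$ be the $\tau$-algebra $A/{\sim}$. Then $\delta$ induces a homomorphism $D\to(\two)^\Phi$, and $\delta(xs)\subseteq\delta(x)$. Moreover $\delta(x)=\delta(y)$ holds exactly when $x[y]$ and $y$ agree on $\Phi$. Lemmas \ref{lem:agree} and \ref{lem:points}(2) therefore give
\begin{equation}\label{FO}
\delta(x)=\delta(y)\iff\forall z\ \ z[x[y]]=z[y],
\end{equation}
so this condition may be used in first order axioms.

The only pairs of distinct elements that $\Phi$ can fail to separate are those with
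\begin{equation}\label{pair}
a\not\sim b\quad\text{and}\quad\delta(a)=\delta(b).
\end{equation}
Fix such a pair. In each of the next four subsections we state finitely many sound laws. Assuming that $A$ satisfies them, we then find a stable point $F:A\to\two$ with $F(a)\neq F(b)$. We identify maps on $D$ with the corresponding maps on $A$. Since $D$ lies in the variety of $\two$, a map $D\to\two$ is a homomorphism as soon as it preserves a generating set for the clone of $\two$.

\subsection{The semilattice cases}

Suppose that the clone is generated by $\vee$ or by $\wedge$, possibly with $0$. Use the same symbol for a $\tau$-term inducing this operation. Write $x\lesssim y$ for $x\vee y\sim y$ in the first case, and for $x\wedge y\sim x$ in the second. For functions this is inclusion of domains. We add the law
\begin{equation}\label{dec}
xs\lesssim x
\end{equation}
and, respectively,
\begin{gather}
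x\lesssim i\vee v\ \ \&\ \ x\lesssim i\vee(us)\ \ \&\ \ x[u][i]=x[v][i]\implies x\lesssim i\vee(vs),\label{J}\\
x\lesssim v\ \ \&\ \ x\lesssim us\ \ \&\ \ x[u][i]=x[v][i]\ \ \&\ \ x\wedge(vs)\lesssim i\implies x\lesssim i.\label{M}
\end{gather}
Both are sound. At any $p\in\dom(x)\setminus\dom(i)$ the premises make $v$, $us$ and hence $u$ defined, with $u(p)=v(p)$. So $vs$ is defined at $p$, which proves \eqref{J} and contradicts the last premise of \eqref{M}.

We may assume that $a\not\lesssim b$. Relatively maximal ideals and filters are used as in \cite{Sto,JS2}. By \eqref{dec}, a homomorphism $F:D\to\two$ is stable provided that $F(v)=F(us)=1$ implies $F(vs)=1$.

In the join case, choose an ideal $I$ of $D$ that is maximal subject to containing $b$ but not $a$. The indicator function $F$ of its complement is a homomorphism, and $F(x)=1$ exactly when $a\lesssim i\vee x$ for some $i\in I$. If $F(v)=F(us)=1$, choose $i\in I$ with $b\lesssim i$, $a\lesssim i\vee v$ and $a\lesssim i\vee(us)$. Since $\delta(a)=\delta(b)\subseteq\delta(i)$, Lemma \ref{lem:agree} gives $a[u][i]=a[v][i]$. Then $F(vs)=1$ by \eqref{J}.

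In the meet case, choose a filter $G$ that is maximal subject to containing $a$ but not $b$. Its indicator function $F$ is a homomorphism. If $v,us\in G$ but $vs\notin G$, there is $x\in G$ below $a$, $v$ and $us$ with $x\wedge(vs)\lesssim b$. Since $\delta(x)\subseteq\delta(a)=\delta(b)$, Lemma \ref{lem:agree} gives $x[u][b]=x[v][b]$. Then $x\lesssim b$ by \eqref{M}, contradicting $b\notin G$.

\subsection{The congruence distributive case}

Say that a $\{0,1\}$-valued map $h$ \emph{respects} the triple $(u,v,s)$ if $h(us)\leq h(u)$, and $h(u)=h(v)$ implies $h(us)=h(vs)$. A point into $\two$ is stable exactly when it respects every triple. We add the following law, quantified over all $x,y,u,v,s,u',v',s'$.
\begin{quote}
Suppose that $\delta(x)=\delta(y)$, and let $E$ be the subalgebra of $D$ generated by the classes of $x,y,u,v,us,vs,u',v',u's',v's'$. For every homomorphism $h:E\to\two$ with $h(x)\neq h(y)$, there is an automorphism $\sigma$ of $\two$ such that $\sigma\circ h$ respects both $(u,v,s)$ and $(u',v',s')$.
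\end{quote}
This is a single first order sentence. To see this, use \eqref{FO} and fix a finite list of terms giving all $10$-ary term operations of $\two$. An assignment of $0$ or $1$ to each of the ten generators extends to a homomorphism exactly when any two listed terms that it distinguishes take $\sim$-inequivalent values at the generators.

For soundness, let $A$ be an algebra of functions on $X$. For $p\in X$, let $\pi_p:E\to\two$ record definedness at $p$. The algebra $E$ is finite and the kernels of the $\pi_p$ have trivial intersection. By distributivity, the maximal congruence $\ker h$ contains some $\ker\pi_p$. As $\pi_p$ has at most two values, the kernels are equal, and so $\pi_p=\sigma\circ h$ for an automorphism $\sigma$. Exactly one of $x,y$ is defined at $p$, while $\delta(x)=\delta(y)$. Hence evaluation at $p$ is not branching. It is therefore a stable point into $\two$ that extends $\pi_p$, so $\pi_p$ respects both triples.

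Now assume the law, and take a homomorphism $F:D\to\two$ separating $a$ and $b$. There are at most two maps of the form $\sigma\circ F$. If none is stable, choose for each a triple that it does not respect. These triples contradict the law with $x=a$ and $y=b$. So some $\sigma\circ F$ is the required point.

\subsection{The affine case}

The following observation is used both here and in the last case. Let $\approx$ be an equivalence on $A$ that contains $\sim$ and satisfies $us\approx vs$ whenever $u\sim v$. Then \eqref{C4} and \eqref{C5} give, for $u\sim v$,
\begin{equation}\label{idem}
(us)s\approx(us)[u]s=us,\qquad(us)t\approx(us)[v]t\sim(vt)[u]s\approx(vt)s.
\end{equation}

Suppose that the clone is generated by $x+y+z$, possibly with $0$, and let $m$ be a $\tau$-term inducing $x+y+z$. Then $D$ is an affine space over $\mathbb F_2$. Let $V$ be its space of translations, and write $x-y\in V$ for the difference of the classes of $x$ and $y$. The map $\delta$ is affine, and we also write $\delta$ for its linear part, so that $\delta(x-y)$ is the symmetric difference of $\delta(x)$ and $\delta(y)$. Put
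\[
\Delta=\{us-u's\mid u\sim u',\ s\in A\}.
\]
We add the laws
\begin{gather}
m(x[y][z],y[z],z)\,s\sim m(x[y][z]s,y[z]s,zs),\label{A1}\\
\delta(m(us,u's,vt))=\delta(v't)\implies m(us,u's,vt)\sim v't\quad\text{for }u\sim u',\ v\sim v'.\label{A2}
\end{gather}
Law \eqref{A1} is sound because, at any $p$, those of $x[y][z]$, $y[z]$ and $z$ that are defined have the same value. For \eqref{A2}, compare the two domains at $p$. If evaluation at $p$ is branching, the premise applies. Otherwise $u,u'$ agree at $p$, as do $v,v'$, and the conclusion at $p$ is immediate. Note that \eqref{A2} says precisely that $\delta$ is injective on $\Delta$.

Let $W$ be the span of $\Delta$. We claim that $a-b\notin W$. Given $w=us-u's\in\Delta$ and $z\in A$, put $u''=d_z(u,u')$. Then $w=(us-u''s)+(u''s-u's)$. These two summands lie in $\Delta$, and by stability their images under $\delta$ are $\delta(w)\cap\delta(z)$ and $\delta(w)\setminus\delta(z)$. Now suppose that $a-b=\sum_j(u_js_j-u_j's_j)$ with $u_j\sim u_j'$. Let $B$ be the finite Boolean algebra of subsets of $\Phi$ generated by the sets $\delta(u_js_j)$ and $\delta(u_j's_j)$. Splitting repeatedly, we write $a-b$ as a sum of members of $\Delta$ whose images under $\delta$ are empty or atoms of $B$. Since $\delta(a-b)=\varnothing$, each atom occurs an even number of times. By \eqref{A2}, summands with the same image are equal, and those with empty image are zero. Hence $a-b=0$, contradicting \eqref{pair}.

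Write $x\approx y$ if $x-y\in W$. Each map $x\mapsto xs$ induces a map $D\to D/W$, which is affine by \eqref{A1}. For $u\sim u'$, \eqref{idem} gives $(ut)s\approx(us)t\approx(u't)s$, so its linear part vanishes on $W$. Thus the elements of $A$ act on $D/W$ by affine maps, which are idempotent and commute by \eqref{idem}.

Their linear parts generate a Boolean ring $R$ with identity, acting on $N=V/W$. Let $c\neq0$ be the image of $a-b$ in $N$, and let $P$ be a maximal ideal of $R$ containing the annihilator of $c$. Then $c\notin PN$. For otherwise $ec=c$ for some $e\in P$, and then $1+e\in P$ as well. Choose a linear functional that vanishes on $PN$ but not at $c$, and an affine map $F:D/W\to\mathbb F_2$ having it as linear part.

If the linear part of $s$ lies outside $P$, then it is $1$ modulo $P$, so $F(xs)=F(x)+k_s$ for a constant $k_s$. Idempotence forces $k_s=0$. If it lies in $P$, then $F(xs)=k_s$ is constant. Because the actions commute, this constant is the same for all such $s$. It equals $F(0)$ if $0$ is present, by the law $o(x)s=o(x)$. After adding a constant to $F$, we therefore have $k_s=0$ for every $s$, and $F(0)=0$ if $0$ is present. Now $F$ is a stable point separating $a$ and $b$.

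\subsection{The unary case}

Finally, suppose that every operation of $\two$ is a projection or the constant $0$. This includes $\tau=\{\diamond\}$. We add the law
\begin{equation}\label{K}
x[u][y]=x\ \ \&\ \ y[u][x]=y\ \ \&\ \ xs=ys\implies x[u]s=y[u]s.
\end{equation}
For soundness, fix $p$. If $x$ and $y$ are both defined at $p$, then they agree there by the first premise. If only $x$ is defined, then $x[u]$ agrees with $x$ at $p$ and $xs$ is undefined there, so both sides of the conclusion are undefined. The remaining cases are symmetric or trivial.

Write $x\arr sy$ if $x's\sim y$ for some $x'\sim x$, and call $s$ a \emph{loop} at $x$ if $x\arr sx$. These notions depend only on the classes of $x$ and $y$, and $x\arr sy$ implies $\delta(y)\subseteq\delta(x)$.

\begin{lem}\label{lem:diamond}
\begin{enumerate}
\item[(a)] If $x\arr sy$ and $x\arr tz$, then there is $w$ with $y\arr tw$, $z\arr sw$ and $\delta(w)=\delta(y)\cap\delta(z)$.
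\item[(b)] If $x\arr tz$, then $t$ and all loops at $x$ are loops at $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y\sim us$ and $z\sim vt$, where $u\sim x\sim v$. Take $w=(us)[v]t$. The two arrows exist by \eqref{C5}, and stability gives $\delta(w)=\delta(us)\cap\delta(vt)$. If $y=x$ then $us\sim v$, so $w=vt\sim z$ and $s$ is a loop at $z$. By \eqref{C4}, so is $t$.
\end{proof}

Write $x\rightsquigarrow y$ if $x\arr sy$ for some loop $s$ at $x$, and let $\approx$ be the equivalence generated by $\sim$ and $\rightsquigarrow$. By Lemma \ref{lem:diamond}, $\rightsquigarrow$ has the diamond property. Hence $x\approx y$ exactly when there are $\rightsquigarrow$-paths, possibly empty, from $x$ and $y$ to a common class.

If $u\sim v$, the lemma gives $w$ with $us\rightsquigarrow w$ and $vs\rightsquigarrow w$, so $us\approx vs$. If $x\rightsquigarrow y$, it gives $w$ with $xt\rightsquigarrow w$ and $y\arr tw$, so $xt\approx yt$. Thus the elements of $A$ act on $A/{\approx}$, by commuting idempotent maps according to \eqref{idem}. The next three lemmas show that $a\not\approx b$.

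\begin{lem}\label{lem:back}
Suppose that $\delta(x)=\delta(y)$, that $t$ is a loop at $x$, and that $x't\sim y[x']t$ for some $x'\sim x$. Then $y\arr tx$. If also $x\arr sy$ for some $s$, then $x\sim y$.
\end{lem}
\begin{proof}
Choose $u\sim x$ with $ut\sim x$, and put $y'=y[x']$. Then $x'$ and $y'$ agree on $\Phi$, so Lemma \ref{lem:agree} gives
\[
x'[u][y']=x',\qquad y'[u][x']=y',\qquad x't=y't.
\]
By \eqref{K}, $x'[u]t=y'[u]t$. By Lemma \ref{lem:basic}(b) this reads $ut=y[u]t$, so $y\arr tx$. Suppose also that $y\sim vs$ with $v\sim x$. Then $y[u]=(vs)[u]$ by Lemma \ref{lem:agree}, as both agree with $u$ on $\Phi$. Using \eqref{C5} and $ut\sim v$, we get
\[
x\sim y[u]t=(vs)[u]t\sim(ut)[v]s=vs\sim y.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:arrow}
If $x\arr sy$, $x\approx y$ and $\delta(x)=\delta(y)$, then $x\sim y$.
\end{lem}
\begin{proof}
Changing representatives, we may assume that $y=xs$. By Lemma \ref{lem:diamond}(b), $s$ is a loop at the common end of the $\rightsquigarrow$-paths from $x$ and $y$. So it suffices to prove, by induction on $n$ and for all $x$, that $xs\sim x$ whenever $\delta(xs)=\delta(x)$ and $s$ is a loop at the end of a $\rightsquigarrow$-path of length $n$ from $x$.

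If $n=0$, apply Lemma \ref{lem:back} with $y=xs$, $t=s$ and $x'=x$, using \eqref{C4}. Otherwise let the first step be $x\rightsquigarrow x't$, where $x'\sim x$ and $t$ is a loop at $x$. Put $z=(x't)[x]$, so that $z\sim x't$. Then
\[
\delta(zs)=\delta(x't)\cap\delta(xs)=\delta(x't)\cap\delta(x)=\delta(z),
\]
and so $zs\sim z$ by induction. By \eqref{C5} this says that $(xs)[x']t\sim x't$. Lemma \ref{lem:back} now gives $x\sim xs$.
\end{proof}

\begin{lem}\label{lem:final}
If $x\approx y$ and $\delta(x)=\delta(y)$, then $x\sim y$.
\end{lem}
\begin{proof}
Let $K$ be the $\approx$-class of $x$. Choose a path $x=x_0\rightsquigarrow\dots\rightsquigarrow x_n$ such that there is also a $\rightsquigarrow$-path from $y$ to the class of $x_n$. We may write $x_{i+1}=x_i't_i$, where $x_i'\sim x_i$ and $t_i$ is a loop at $x_i$. Define $y_0=y$ and $y_{i+1}=y_i[x_i']t_i$. By induction, $y_i\in K$ and $\delta(y_i)=\delta(x_i)$.

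There are now two paths of arrows from $y$ within $K$, ending at $x_n$ and at $y_n$. Every label on these paths fixes $K$ in the action on $A/{\approx}$. Completing them to a grid by Lemma \ref{lem:diamond}(a) therefore gives paths within $K$ from $x_n$ and $y_n$ to some $w$, with $\delta(w)=\delta(x_n)\cap\delta(y_n)$. Since $\delta(x_n)=\delta(y_n)$ and $\delta$ decreases along arrows, $\delta$ is constant on these last two paths. Lemma \ref{lem:arrow} gives $x_n\sim w\sim y_n$.

If $x_{i+1}\sim y_{i+1}$, then $y_i\arr{t_i}x_i$ by Lemma \ref{lem:back}, and so $y_i\sim x_i$ by Lemma \ref{lem:arrow}. Descending to $i=0$ completes the proof.
\end{proof}

By \eqref{pair} and Lemma \ref{lem:final}, the $\approx$-classes $\bar a$ and $\bar b$ are distinct. Let $S$ be the monoid of maps on $A/{\approx}$ generated by the action of $A$. As $S$ is commutative and idempotent, the relation $\bar x\leq\bar y$ defined by $\bar x\in\bar yS$ is a partial order. If $0$ is present, its class is fixed by $S$ and so is minimal. Interchanging $a$ and $b$ if necessary, we may assume that $\bar a\not\leq\bar b$, and that $\bar a\neq\bar0$ if $0$ is present.

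Put $F(x)=1$ exactly when $\bar a\leq\bar x$. This map is constant on $\sim$-classes and preserves $0$ if present, so it is a point. It separates $a$ and $b$. Finally, $F(xs)=1$ exactly when $F(x)=1$ and $\bar as=\bar a$, so $F$ is stable.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
In each case of Proposition \ref{pro:post}(2) we have added finitely many sound first order laws to $\Gamma_\tau$, and shown that stable points separate the elements of every model. By Lemma \ref{lem:stable}, these laws axiomatise $\Rep(\tau,\cdot)$. This class is closed under subalgebras and, by taking disjoint unions of base sets, under products. So it is a quasivariety, and by compactness finitely many of its quasi-equations imply the axioms.
\end{proof}

\section{Limits of the results}\label{sec:sharp}

Theorem \ref{thm:comp} is sharp in three respects. First, quasi-equations are needed.

\begin{pro}
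Neither $\Rep(\diamond,\cdot)$ nor $\Rep(\sqcup,\diamond,\cdot)$ is a variety.
\end{pro}
\begin{proof}
On $\{1,2,3,4\}$ let
\[
s=\{(4,4)\},\quad n=\{(2,4)\},\quad y=\{(1,3)\},\quad u=\{(1,4)\},\quad x=y\cup n.
\]
The set $\{\varnothing,s,n,y,u,x,u\cup n\}$ is closed under update and composition. For each member $f$ we have $f[n]=f$, $n[f]=n$, $fn=\varnothing$ and $nf\in\{n,\varnothing\}$. So identifying $n$ with $\varnothing$ is a congruence. In the quotient the premises of \eqref{K} hold, but $x[u]s=u\cup n$ differs from $y[u]s=u$.

For the second class let $e=\{(1,1)\}$ and $n=\{(2,3)\}$. On $\{\varnothing,e,n,e\cup n\}$, override is union and update is the first projection. A product is $e$ if both factors contain $e$, and is $\varnothing$ otherwise. So identifying $e$ with $e\cup n$ is a congruence. The quotient fails the sound law $n\sqcup e=e\ \&\ ee=e\implies ne=n$.
\end{proof}

Second, update cannot be omitted. For Theorem \ref{thm:choice} this is known, since $\Rep(\sqcup)$ has no finite first order axiomatisation \cite[Corollary 4.1]{JS}. The device of zero products, used in \cite{JS2}, transfers this to composition.

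\begin{pro}
$\Rep(\sqcup,\cdot)$ is not finitely axiomatisable.
\end{pro}
\begin{proof}
Given a $\sqcup$-algebra $A$, form $A^0$ by adjoining an identity $0$ for $\sqcup$ and making every composite equal to $0$. If $A^0$ is representable then so is $A$. Conversely, represent $A$ by nonempty functions from $X$ to a disjoint set $Y$, adding one common ordered pair to every function if necessary. Adjoining the empty function represents $A^0$ on $X\cup Y$. First order statements about $A^0$ translate into first order statements about $A$, so a finite axiomatisation of $\Rep(\sqcup,\cdot)$ would give one of $\Rep(\sqcup)$.
\end{proof}

Third, choice operations cannot be replaced by arbitrary pointwise operations. Let $\ell(f_1,f_2,f_3,f_4)$ agree with $f_1$ wherever all four functions are defined and take distinct values, and with $f_4$ elsewhere.

\begin{pro}
$\Rep(\diamond,\ell,\cdot)$ is not finitely axiomatisable.
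\end{pro}
\begin{proof}
Let $T$ be the semigroup of all total maps $\{0,1,2,3\}\to\{1,2,3\}$. Expand an arbitrary semigroup $A$ by setting $x[y]=y$ and $\ell(x_1,x_2,x_3,x_4)=x_4$. We claim that this expansion is representable exactly when $A$ embeds in a power of $T$.

A power of $T$ acts on a disjoint union of copies of $\{0,1,2,3\}$, and there both equations hold. Conversely, take a representation. The first equation gives all members of $A$ a common domain $X_0$, and closure under composition puts their ranges inside $X_0$. The second says that $Y_p=\{f(p)\mid f\in A\}$ has at most three elements for each $p\in X_0$. Choose a surjection $\pi:\{1,2,3\}\to Y_p$ with a section $\iota$, and put $\pi(0)=p$. Sending $f$ to the map $i\mapsto\iota(f(\pi(i)))$ is a homomorphism $A\to T$ that determines $f(p)$. These homomorphisms separate the elements of $A$, proving the claim.

By compactness, a finite axiomatisation of $\Rep(\diamond,\ell,\cdot)$ would thus give a finite basis for the quasi-equations of $T$. Jackson and Volkov \cite{JV} show that a finite semigroup has no such basis if its quasivariety contains a semigroup of index greater than $2$. The element $0\mapsto1\mapsto2\mapsto3\mapsto3$ of $T$ has index $3$.
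\end{proof}

\section{Conclusions and open problems}

The finite axiomatisability of override and update is a property of update. It persists when override is removed, when any finite set of choice operations is added, and, with quasi-equations in place of equations, when composition is added as well.

Two questions remain. Which finite sets of choice operations that do not express update give finitely axiomatisable classes? And in the absence of composition, is $\Rep(\tau)$ finitely axiomatisable whenever $\tau$ is finite, contains update, and consists of term operations of override, minus and intersection? The operation $\ell$ is of this kind, so with composition the answer is no.

\begin{thebibliography}{99}

\bibitem{BJSV} J. Berendsen, D.N. Jansen, J. Schmaltz and F.W. Vaandrager, The axiomatization of override and update, \emph{J. Appl. Log.} 8 (2010), 141--150.

\bibitem{Ber} G.M. Bergman, Actions of Boolean rings on sets, \emph{Algebra Universalis} 28 (1991), 153--187.

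\bibitem{CLS} K. Cvetko-Vah, J. Leech and M. Spinks, Skew lattices and binary operations on functions, \emph{J. Appl. Log.} 11 (2013), 253--265.

\bibitem{JS} M. Jackson and T. Stokes, Override and update, \emph{J. Pure Appl. Algebra} 225 (2021), 106532; arXiv:1907.08336.

\bibitem{JS2} M. Jackson and T. Stokes, Restriction in program algebra, \emph{Log. J. IGPL} 31 (2023), 926--960.

\bibitem{JV} M. Jackson and M. Volkov, Relatively inherently nonfinitely q-based semigroups, \emph{Trans. Amer. Math. Soc.} 361 (2009), 2181--2206.

\bibitem{Jon} B. J\'onsson, Algebras whose congruence lattices are distributive, \emph{Math. Scand.} 21 (1967), 110--121.

\bibitem{LN} J.-S.P. Lemay and C. Nester, Override and update in restriction categories, arXiv:2609.03472 (2026).

\bibitem{Lyn} R.C. Lyndon, Identities in two-valued calculi, \emph{Trans. Amer. Math. Soc.} 71 (1951), 457--465.

\bibitem{MSS} S. Margolis, F. Saliola and B. Steinberg, Semigroups embeddable in hyperplane face monoids, \emph{Semigroup Forum} 89 (2014), 236--248.

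\bibitem{MMT} R.N. McKenzie, G.F. McNulty and W.F. Taylor, \emph{Algebras, Lattices, Varieties, Vol.~I}, Wadsworth \& Brooks/Cole, 1987.

\bibitem{Post} E.L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}, Annals of Mathematics Studies 5, Princeton University Press, 1941.

\bibitem{Sch} B.M. Schein, Relation algebras and function semigroups, \emph{Semigroup Forum} 1 (1970), 1--62.

\bibitem{Sto} T. Stokes, Override and restricted union for partial functions, \emph{Algebra Universalis} 85 (2024), article 35.

\end{thebibliography}

\end{document}
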